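\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
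\DeclareMathOperator{\diam}{diam}

\title{The sampling threshold for spectral convergence\\ of entropic transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic transfer operators estimate the spectrum of a dynamical system from $N$ observed transitions by blurring at a length scale $\sqrt\eps$. We determine how fast $\eps$ may tend to zero for stationary stochastic systems with a continuous positive transition density. For independent transitions in dimension $d$, the empirical spectrum converges to that of the unregularized operator if and only if $N\eps^{d/2}\to\infty$. The previous guarantee required $N$ to be exponential in $1/\eps$. On a general compact metric space the exact condition is that an effective number of neighbours, computable from the data, diverges. It also suffices for a single trajectory, where for Lipschitz densities simple eigenvalues have error $N^{o(1)}(N^{-1/2}+\eps)$ all the way down to the threshold. When the number of neighbours stays bounded, we identify all true and spurious eigenvalues outside an explicit disc.
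\end{abstract}

\section{Introduction}

\subsection{Motivation and related work}

\paragraph{Transfer operators and their spectra.}
Consider a Markov chain on a state space $\X$ with invariant measure $\mu$ and transition density $t$ relative to $\mu$. Densities evolve under the transfer operator
\begin{equation}\label{eq:T}
(T\phi)(y)=\int_\X t(x,y)\,\phi(x)\dd\mu(x).
\end{equation}
Its large eigenvalues give the slow time scales of the system, and the corresponding eigenfunctions locate metastable and cyclic sets \cite{DJ}. In applications they have to be estimated from observed transitions $(x_i,y_i)_{i=1}^N$.

\paragraph{Entropic transfer operators.}
Junge, Matthes and Schmitzer \cite{JMS} proposed to send the points $y_i$ back to the points $x_j$ by entropic optimal transport. This gives a doubly stochastic matrix with a single parameter, the regularization $\eps$. Bi, Sarrazin, Schmitzer and Stier \cite{BSST} added a second blur to treat stochastic systems. For independent transitions they bound the Hilbert--Schmidt distance between their estimator $T_N^\eps$ and a regularized operator $T^\eps$, and for H\"older densities they show $T^\eps\to T$. The first bound contains the factor $e^{C/\eps}/\sqrt N$, so it reaches the spectrum of $T$ only when $\eps\gtrsim1/\log N$.

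For very small $\eps$, discretization artefacts dominate the computed spectrum, and \cite{BSST} recommends locating the usable range by a sweep over $\eps$. We ask where this range ends, what the artefacts are, and how accurate the eigenvalues are near its end.

\paragraph{Perturbative analysis.}
Spectral guarantees for empirical Markov operators are usually obtained from an error bound in some norm and perturbation theory; see \cite{JMS,BSST,KLNP,WR}. Recent bounds on entropic potentials with polynomial dependence on $1/\eps$ \cite{GNS,Bel} concern one ingredient of this route. However, an average over $k$ neighbouring transitions carries noise of size $k^{-1/2}$. Near the threshold this decays arbitrarily slowly, and at the threshold it does not decay. We will see that the eigenvalues are far more accurate than this.

\paragraph{Non-Hermitian random matrices.}
Such robustness of eigenvalues under asymmetric noise is known for matrices with independent entries \cite{CCF,BCN}. In particular, \cite{BCN} finds a threshold of Kesten--Stigum type in sparse matrix completion. The closest model to ours is that of Bordenave, Qiu and Zhang \cite{BQZ}. They multiply a sparse doubly stochastic matrix by a \emph{uniform} random permutation and bound the second eigenvalue in terms of the normalized Frobenius norm and the largest entries. In our setting this is the case $t\equiv1$, where there is no dynamics to recover.

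We use the strategy of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}: show that $\det(\Id-zA)$ is tight as a holomorphic function, then identify it through traces. It has been applied to sparse matrices \cite{Cos}, sums of permutations \cite{CLZ} and variance profiles \cite{HL}, and the role of short cycles is visible in \cite{Cos,CLZ}. Our matrices need a different tightness argument. Their entries solve a global optimization problem, and the permutation involved is neither uniform nor independent of them.

\subsection{Contribution and outline}

\paragraph{A necessary and sufficient condition.}
The non-zero eigenvalues of $T_N^\eps$ are those of a doubly stochastic matrix $A$, defined in Section~\ref{sec:eot}. Put $h_N=\frac1N\sum_{i,j}A_{ij}^2$, so that $1/h_N$ is an effective number of neighbours, and let $\eps\to0$. For independent transitions, \textbf{Theorem~\ref{thm:iff}} shows that
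\[
\spec A\to\spec T\qquad\Longleftrightarrow\qquad h_N\to0 .
\]
This holds on every compact metric space, with no condition on $\mu$. For a bounded density on $\R^d$ the condition becomes $N\eps^{d/2}\to\infty$, with no logarithm (\textbf{Theorem~\ref{thm:euclid}}). The same conditions suffice for data from one trajectory. They also give a rule for choosing $\eps$ from the data (Section~\ref{sec:rule}).

\paragraph{The artefacts.}
When $h_N$ does not vanish there is an explicit radius $\rho_N\asymp h_N^{1/2}$ outside which the spectrum can still be described completely. By \textbf{Theorem~\ref{thm:outliers}} it consists of the eigenvalues of $T$ and a tight number of spurious ones. The latter are roots of the weights of short cycles of $A$.

\paragraph{Eigenfunctions and rates.}
\textbf{Theorem~\ref{thm:vectors}} gives convergence of the spectral projections. For a Lipschitz density and one trajectory, \textbf{Theorem~\ref{thm:rate}} bounds the error of a simple eigenvalue by $N^{o(1)}(N^{-1/2}+\eps)$. No negative power of $\eps$ appears. Just above the threshold this is the parametric rate up to dimension four, apart from the factor $N^{o(1)}$.

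\paragraph{Method.}
We condition on the unordered point clouds. This fixes the transport plans, so their stability plays no role, and only the pairing remains random (Section~\ref{sec:prelim}). After freezing a small fraction of the transitions, its law is invariant under a product of symmetric groups. Schur orthogonality then bounds the characteristic polynomial (Section~\ref{sec:tight}). For necessity we plant one loop and use analytic continuation to show that it changes the spectrum.

\paragraph{Scope.}
Unlike \cite{BSST}, we assume stationarity and $t>0$, and we do not treat singular values. For a single trajectory we prove failure of convergence at the critical scale $N\eps^{d/2}\asymp1$, but leave the range $N\eps^{d/2}\to0$ open. We make no claim about the spectrum inside the radius $\rho_N$.

\subsection{Setting and notation}

Let $(\X,\dist)$ be a compact metric space, and let $\cN(s)$ be the least number of sets of diameter at most $s$ that cover it. We write $\mu_N$ and $\nu_N$ for the empirical measures of the $x_i$ and the $y_i$, and $W_2$ for the Wasserstein distance. A function $\phi$ is identified with the vector $(\phi(x_i))_i$, and $\|\phi\|_N^2=\frac1N\sum_i|\phi(x_i)|^2$. Spectra are counted with algebraic multiplicity. The symbols $O_P$ and $o_P$ denote boundedness and convergence to zero in probability. Constants $c,C>0$ may change from line to line and never depend on $N$.

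Besides the Frobenius norm $\|\cdot\|_F$ we use
\[
\|M\|_*^2=\sum_i\Big(\sum_j|M_{ij}|\Big)^2\ \ge\ \|M\|_F^2 .
\]
Neither norm increases when $M$ is multiplied on either side by a doubly stochastic matrix. For a permutation $g$, the matrix $P_g$ sends the $v$-th unit vector to the $g(v)$-th.

\subsection{Entropic transport matrices}\label{sec:eot}

The entropic plan between two probability measures minimizes $\int\dist^2\dd\gamma+\eps\,\mathrm{KL}(\gamma)$ over their couplings $\gamma$, where $\mathrm{KL}$ is the entropy relative to the product of the marginals. Let $G/N$ and $G'/N$ be the plans for $(\mu_N,\mu_N)$ and $(\mu_N,\nu_N)$. The matrices $G,G'$ are doubly stochastic and have the form
\begin{equation}\label{eq:G}
G_{ij}=a_ia_j\,e^{-\dist(x_i,x_j)^2/\eps},\qquad G'_{ij}=e^{(\alpha(x_i)+\beta(y_j)-\dist(x_i,y_j)^2)/\eps},
\end{equation}
where $0<a_i\le1$ and $\alpha,\beta$ oscillate by at most $(\diam\X)^2$; see \cite[Section~1.4]{BSST}. The stationary estimator $T_N^\eps$ of \cite{BSST} has matrix $G'G$. We work with $A=GG'$. It has the same spectrum, and its eigenvectors for non-zero eigenvalues are obtained by applying $G$ to those of $T_N^\eps$.

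Write $\delta(G')^2=\frac1N\sum G'_{ij}\dist(x_i,y_j)^2$. Define $\delta(A)$ in the same way, and $\delta(G)$ with $x_j$ in place of $y_j$. Minkowski's inequality gives $\delta(A)\le\delta(G)+\delta(G')$.

\begin{lemma}\label{lem:eot}
For all $s,\eps>0$,
\[
\delta(G')^2\le\big(W_2(\mu_N,\nu_N)+2s\big)^2+\eps\log\cN(s),
\qquad
\frac1N\|A\|_F^2\le\sqrt{e\,\cN(\sqrt\eps)/N}.
\]
The first bound also holds for $G$, without the term $W_2$.
\end{lemma}

\begin{proof}
We use the block approximation of \cite{CDPS}. Partition $\X$ into at most $\cN(s)$ cells of diameter at most $s$. On each product of two cells, replace an optimal unregularized plan by the multiple of $\mu_N\otimes\nu_N$ with the same mass. The resulting coupling has cost at most $(W_2+2s)^2$ and entropy at most $\log\cN(s)$. This gives the first bound.

Next, $\|A\|_F^2\le\|G\|_F^2\le\sum G_{ij}a_ia_j\le\sum a_i^2\le\sum a_i$. If $J$ indexes the points in a cell of diameter at most $\sqrt\eps$, then $|J|\ge\sum_{i,j\in J}G_{ij}\ge e^{-1}(\sum_{i\in J}a_i)^2$. Sum $\sqrt{e|J|}$ over the cells and apply Cauchy--Schwarz.
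\end{proof}

\section{Spectral analysis of empirical transfer operators}

\subsection{Problem statement and definitions}

The following assumption is in force for the rest of the article.

\begin{assumption}
The probability measure $\mu$ has support $\X$. The function $t:\X^2\to(0,\infty)$ is continuous, and $\pi=t\cdot\mu\otimes\mu$ has both marginals equal to $\mu$. The data are of one of two kinds:
\begin{itemize}
\item[(I)] the pairs $(x_i,y_i)$ are independent with law $\pi$;
\item[(M)] $(x_i,y_i)=(z_{i-1},z_i)$ for a stationary trajectory $z_0,\dots,z_N$ of the Markov chain.
\end{itemize}
\end{assumption}

Examples are elliptic diffusions on compact connected manifolds observed at a fixed lag, and the stochastic shift on the torus in \cite{BSST}. Since $t$ is bounded below, the chain is uniformly ergodic. In both cases the empirical measure of the pairs converges weakly to $\pi$ almost surely.

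\begin{definition}[Local estimator]
A local estimator is a sequence of doubly stochastic matrices $A_{ij}=q_N(x_i,y_j)$ such that the function $q_N$ depends measurably on $(\mu_N,\nu_N)$ only, and $\delta(A)\to0$ in probability.
\end{definition}

By Lemma~\ref{lem:eot}, $GG'$ is a local estimator whenever $\eps=\eps_N\to0$, even if $\eps_N$ depends on $(\mu_N,\nu_N)$. The same holds for the single blur $G'$ of \cite{JMS}. From now on $A$ is any local estimator.

\begin{definition}[Spectral consistency]
We call $A$ spectrally consistent if $\sum_{\lambda\in\spec A}\chi(\lambda)\to\sum_{\lambda\in\spec T}\chi(\lambda)$ in probability for every continuous $\chi:\CC\to\R$ that vanishes near $0$.
\end{definition}

This means that every non-zero eigenvalue of $T$ is found with the correct multiplicity, and that all other eigenvalues of $A$ tend to zero.

\begin{definition}[Noise level and radius]
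Let $h_N=\frac1N\|A\|_F^2$, and let $\rho_N^2$ be the Perron eigenvalue of the positive matrix $H_{ij}=\frac1N\sum_lA_{il}^2\,t(x_j,y_l)$.
\end{definition}

The column sums of $H$ show that $h_N\min t\le\rho_N^2\le h_N\max t$. Put $\kappa=\max t/\min t$. Any two columns of $H$ agree entrywise up to a factor $\kappa$. So the left Perron vector $p$, normalized by $\min p=1$, satisfies $p\le\kappa$, and
\begin{equation}\label{eq:trH}
\tr H^\ell\le\kappa\sum_ip_i(H^\ell)_{i1}\le\kappa^2\rho_N^{2\ell}.
\end{equation}

We will compare the functions
\[
f_N(z)=\det(\Id-zA),\qquad f(z)=\exp\Big(-\sum_{\ell\ge1}\frac{\tau_\ell z^\ell}{\ell}\Big),\quad
\tau_\ell=\int t(s_1,s_2)\cdots t(s_\ell,s_1)\dd\mu^{\otimes\ell}(s).
\]
The second is the Fredholm determinant of $T$. It extends to an entire function whose zeros are the reciprocals of the non-zero eigenvalues of $T$, with multiplicity \cite[Chapter~9]{Sim}. Hence $f(z)(\Id-zT)^{-1}$ is an entire family of operators on $C(\X)$.

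\subsection{Preliminary results}\label{sec:prelim}

We renumber the sample so that the pairing becomes a random permutation. Under (I), list the starting points and the end points in two independent uniformly random orders. Under (M), let $x_u=y_u$, $u<N$, list $z_1,\dots,z_{N-1}$ in uniformly random order, and put $x_N=z_0$, $y_N=z_N$. The observed transitions are then $(x_u,y_{\sigma(u)})$ for a permutation $\sigma$. Let $\PP_N$ and $\E_N$ be conditional on the two lists. The joint density of the sample gives
\begin{equation}\label{eq:gibbs}
\PP_N(\sigma)\ \propto\ \prod_ut(x_u,y_{\sigma(u)}),
\end{equation}
on all permutations under (I) and on all $N$-cycles under (M). Measures of the first kind are studied in \cite{HLP}. The matrix $Q_{uw}=q_N(x_u,y_w)$ is determined by the lists, and
\[
A_{uv}=Q_{u\sigma(v)},\qquad H_{uv}=\frac1N\sum_wQ_{uw}^2\,t(x_v,y_w).
\]
In particular the lists determine $h_N$, $\rho_N$ and $p$. We also put $\bar A_{uv}=\frac1N\sum_wQ_{uw}\,t(x_v,y_w)$.

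Define
\[
e(\sigma)=\sup_{x',y'\in\X}\Big|\frac1N\sum_u\frac{t(x_u,y')\,t(x',y_{\sigma(u)})}{t(x_u,y_{\sigma(u)})}-1\Big|.
\]
The functions being averaged form a compact subset of $C(\X^2)$, and each has $\pi$-integral $1$. So we can fix $\eta_N\to0$ with $\sqrt N\eta_N\to\infty$ such that $\Omega^-=\{e(\sigma)\le\eta_N\}$ has probability tending to one. Let $\Omega=\{e(\sigma)\le2\eta_N\}$.

We view $\sigma$ as the set of its \emph{links} $(u,\sigma(u))$. A \emph{pattern} is a subset of a permutation allowed in \eqref{eq:gibbs}. A pattern with fewer than $N$ links is a union of disjoint directed paths and, under (I) only, cycles.

\begin{lemma}[Probability of a pattern]\label{lem:pattern}
For large $N$ and every pattern $F$ with $k\le\sqrt N$ links,
\[
\PP_N(\Omega^-)\,e^{-Ck\eta_N}\le\frac{\PP_N(\{F\subset\sigma\}\cap\Omega)}{N^{-k}\prod_{(u,w)\in F}t(x_u,y_w)}\le e^{Ck\eta_N}.
\]
\end{lemma}

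\begin{proof}
If $F$ has $j$ paths, its links cover a set $V$ of $k+j\le2k$ indices. Group the permutations into classes according to the permutation $\sigma_0$ obtained by erasing $V$ from the cycle notation. Each member of a class arises exactly once by inserting the indices of $V$ into $\sigma_0$ in a fixed order. Inserting $v$ into a link $(u,w)$ multiplies the weight in \eqref{eq:gibbs} by $t(x_u,y_v)t(x_v,y_w)/t(x_u,y_w)$. Under (I), $v$ may also form a new cycle, with a bounded factor.

Suppose the class meets $\Omega$. Then every intermediate permutation differs from a member of $\Omega$ in $O(k)$ links, so at each insertion the factors sum to $N(1+O(\eta_N))$. The weight of the class, relative to that of $\sigma_0$, is therefore $N^{k+j}e^{O(k\eta_N)}$.

The members containing $F$ arise by adding the cycles of $F$ and inserting its paths as blocks, avoiding the links of $F$. Apart from its internal links, a block from $v$ to $v'$ contributes $t(x_u,y_v)t(x_{v'},y_w)/t(x_u,y_w)$. The same argument gives them total relative weight $N^je^{O(k\eta_N)}\prod_Ft$.

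Divide the two weights. Summing over the classes that meet $\Omega$ gives the upper bound. The classes that meet $\Omega^-$ are contained in $\Omega$ for large $N$, and summing over them gives the lower bound.
\end{proof}

Taking $k=1,2$ and using Chebyshev's inequality, we get for uniformly bounded numbers $c_{uw}$ determined by the lists
\begin{equation}\label{eq:lln}
\sum_uc_{u\sigma(u)}=\frac1N\sum_{u,w}c_{uw}\,t(x_u,y_w)+o_P(N).
\end{equation}

\begin{remark}[Bounding sums over walks]\label{rem:walks}
Entries of $A^\ell$ are sums over walks. A step from $u$ picks $w$ with weight $Q_{uw}$ and moves to the index $v$ with $(v,w)\in\sigma$. In the upper bound of Lemma~\ref{lem:pattern} each link is counted once. Call a step \emph{new} if its link has not been counted before, and \emph{old} otherwise. Suppose at most $K\le\sqrt N$ links are involved.

A new step from $u$ to $v$ contributes at most $e^{C\eta_N}\bar A_{uv}\le C/N$. The old steps from $u$ contribute at most $1$ in total. They use at most $K$ known columns of $Q$, so they contribute at most $K/N$ after averaging over $u$. Hence an old step costs a factor $CK/N$ if it directly follows a new step or a uniformly chosen starting point.
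\end{remark}

A \emph{cycle} $\gamma$ of length $|\gamma|=\ell$ is a sequence of distinct indices $u_1,\dots,u_\ell$, up to rotation. Its weight is $A_\gamma=A_{u_1u_2}\cdots A_{u_\ell u_1}$. Put $Z_{\ell,j}=\ell\sum_{|\gamma|=\ell}A_\gamma^j$.

\begin{lemma}[Traces and cycles]\label{lem:traces}
There is a constant $C$, depending only on $t$, with the following properties for large $N$.
\begin{itemize}
\item[(a)] $\E_N[\one_\Omega Z_{\ell,1}]\le C^\ell$ for all $\ell$, and $\E_N[\one_\Omega Z_{\ell,2}]\le Ce^{C\ell\eta_N}\rho_N^{2\ell}$ for $\ell\le\sqrt N$.
\item[(b)] For fixed $\ell$, $\tr A^\ell=\sum_{k\mid\ell}Z_{k,\ell/k}+o_P(1)$.
\item[(c)] For fixed $\ell$, $\E_N[\one_\Omega(Z_{\ell,1}-\tau_\ell)^2]\le C\ell\rho_N^{2\ell}+o_P(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\ell\le\sqrt N$, Lemma~\ref{lem:pattern} bounds the two expectations by $e^{C\ell\eta_N}\tr\bar A^\ell$ and $e^{C\ell\eta_N}\tr H^\ell$. Use $\bar A_{uv}\le C/N$ and \eqref{eq:trH}. For larger $\ell$, use $Z_{\ell,1}\le\tr A^\ell\le N$.

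(b) Fix a directed graph $(V,E)$, with loops allowed, in which every vertex has an incoming and an outgoing edge. By Lemma~\ref{lem:pattern},
\[
\E_N\Big[\one_\Omega\sum_{(u_a)\text{ distinct}}\ \prod_{(a,b)\in E}A_{u_au_b}\Big]\le CN^{-|V|}\sum_{(u_a),(w_b)}\ \prod_{(a,b)\in E}Q_{u_aw_b}.
\]
Consider the bipartite graph on the variables $u_a,w_b$ with edge set $E$. Keep a spanning forest and sum out its leaves, using that $Q$ is doubly stochastic. The last sum is then at most $N^j$, where $j$ is the number of components. There are no isolated variables, so $j<|V|$ unless $|E|=|V|$. Thus graphs with $|E|>|V|$ contribute $O(1/N)$. The remaining closed walks run around a single cycle, possibly several times.

(c) Let $(u_i,w_{i+1})$, $i\in\mathbb Z/\ell$, be independent pairs with law $Q/N$. Let $m$ be the mean of $\prod_it(x_{u_i},y_{w_i})$ times the indicator that the $(u_i,w_i)$ form a pattern of size $\ell$. Lemma~\ref{lem:pattern} gives $\E_N[\one_\Omega Z_{\ell,1}]=m+o_P(1)$.

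In $\E_N[\one_\Omega Z_{\ell,1}^2]$, pairs of disjoint cycles contribute at most $m^2+o(1)$. Distinct overlapping cycles contribute $O(1/N)$, by the proof of (b). Identical cycles contribute $\ell\,\E_N[\one_\Omega Z_{\ell,2}]$. This proves the claim with $m$ in place of $\tau_\ell$.

Without the indicator, the mean tends to $\tau_\ell$ in probability, because $\delta(A)\to0$ and $\mu_N\to\mu$. Indices from different pairs coincide with probability $O(1/N)$. Otherwise the indicator vanishes only under (M), when $u_i=w_{i+1}$ for all $i$. This case removes
\[
b=N^{-\ell}\sum_{u_1,\dots,u_\ell}\prod_iQ_{u_iu_i}\,t(x_{u_{i+1}},y_{u_i}).
\]
By Cauchy--Schwarz, $b^2\le(\tau_\ell+o_P(1))\tr H^\ell$. Since $\tau_\ell\le\max t$, \eqref{eq:trH} completes the proof.
\end{proof}

\subsection{Tightness of the characteristic polynomial}\label{sec:tight}

The next lemma is the main estimate. Its first part is an analogue, for products of symmetric groups, of the second moment formula for Haar unitary matrices in \cite{FK}. Its second part handles trajectories.

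\begin{lemma}\label{lem:schur}
Let $I$ be the disjoint union of $I_1,\dots,I_m$, with $n_a=|I_a|\ge2$. Let $g$ be uniform in the group $\Gamma$ of permutations preserving every $I_a$. Suppose that $W\in\CC^{I\times I}$ satisfies, for some $\bar p_a\in[1,\kappa]$, $\theta<1$ and $L$,
\begin{equation}\label{eq:hyp}
\sum_a\bar p_a\|W_{I_aI_b}\|_F^2\le\theta\,\bar p_b(n_b-1),\qquad\|W\|_*^2\le L^2n_b\qquad\text{for all }b.
\end{equation}
Then there is $C=C(m,\kappa,\theta,L)$ such that, for every permutation $\varsigma$ of $I$,
\[
\E|\det(\Id-WP_g)|^2\le C,\qquad
\E\big[\one_{\{\varsigma g\text{ is a single cycle}\}}|\det(\Id-WP_g)|^2\big]\le C/n_1 .
\]
\end{lemma}

\begin{proof}
Conjugate $W$ by the diagonal matrix equal to $\bar p_a^{1/2}$ on $I_a$, which commutes with $P_g$. We may then assume $\bar p_a=1$, after replacing $L$ by $\sqrt\kappa L$. Write $\CC^{I_a}=\CC e_a\oplus V_a$, where $e_a$ is the constant unit vector and $V_a$ its orthogonal complement. Note that $\|We_a\|\le L$.

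The exterior algebra of $\CC^I$ is the orthogonal sum of the $\Gamma$-invariant spaces
\[
\Big(\bigwedge_{a\in J}e_a\Big)\wedge\Lambda^{k_1}V_1\wedge\dots\wedge\Lambda^{k_m}V_m,\qquad J\subset\{1,\dots,m\},\quad0\le k_a<n_a .
\]
The exterior powers of the standard representation of a symmetric group are irreducible and pairwise inequivalent \cite[Proposition~3.12 and Exercise~4.6]{FH}. So $\Gamma$ acts on the displayed space by an irreducible representation $U_{\mathbf k}$ of dimension $d_{\mathbf k}=\prod_a\binom{n_a-1}{k_a}$, and different $\mathbf k$ give inequivalent representations. Let $W_{J,\mathbf k}$ be the compression to this space of the map induced by $W$. Then
\[
\det(\Id-WP_g)=\sum_J\sum_{\mathbf k}(-1)^{|J|+|\mathbf k|}\tr\big(W_{J,\mathbf k}U_{\mathbf k}(g)\big).
\]
By Schur orthogonality the inner sum has second moment $\sum_{\mathbf k}\|W_{J,\mathbf k}\|_F^2/d_{\mathbf k}$.

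Choose orthonormal bases $(e_{a,i})_i$ of the $V_a$. By \eqref{eq:hyp}, the mean of $\|We_{a,i}\|^2$ over $i$ is at most $\theta$. Hadamard's inequality for wedge products and Maclaurin's inequality give
\[
\|W_{J,\mathbf k}\|_F^2\le L^{2|J|}\prod_a\ \sum_{|S|=k_a}\ \prod_{i\in S}\|We_{a,i}\|^2\le L^{2|J|}d_{\mathbf k}\,\theta^{|\mathbf k|}.
\]
Minkowski's inequality in $J$ yields the first claim, with $C=(1+L)^{2m}(1-\theta)^{-m}$.

For the second claim choose $s\in(0,1)$ with $\theta<(1-s)^2$. Let $D$ be diagonal with independent entries, equal to $0$ with probability $s$ and to $1/(1-s)$ otherwise. The determinant is affine in each entry of $D$, so
\[
\det(\Id-WP_g)=\E_D\det(\Id-WDP_g).
\]
Every $WD$ satisfies \eqref{eq:hyp} with $\theta/(1-s)^2$ and $L/(1-s)$.

Fix $D$ and let $K=\{u\in I_1:D_{uu}=0\}$. If $g'$ is a uniform permutation of $K$, then $g'g$ is uniform in $\Gamma$ and $WDP_{g'g}=WDP_g$. For fixed $g$, the permutation $\varsigma g'g$ is conjugate to $g\varsigma g'$, whose first-return map to $K$ is uniform. It is therefore a single cycle with probability at most $1/\max(1,|K|)$. By Jensen's inequality and the first claim, the second expectation is at most $C\,\E_D[1/\max(1,|K|)]\le2C/(sn_1)$.
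\end{proof}

\begin{proposition}\label{prop:tight}
Suppose that $\PP(\rho_N\le r_0)\to1$ and $Rr_0<1$. For every bounded function $\phi$ on $\X$,
\[
\sup_{|z|\le R}|f_N(z)|=O_P(1),\qquad\sup_{|z|\le R}\big\|f_N(z)(\Id-zA)^{-1}\phi\big\|_N=O_P(1).
\]
\end{proposition}

\begin{proof}
Both expressions are norms of polynomials in $z$. For small $\xi>0$ we will find an event $\mathcal E$ of probability at least $1-C\xi-o(1)$ on which their second moments are bounded, uniformly in $N$ and $|z|\le R$. Cauchy's formula then gives the claim on every smaller disc. This suffices because $R$ can be enlarged slightly.

\emph{Step 1: splitting.} We use Nummelin's splitting \cite{Num}. Partition $\X$, up to a null set, into cells $\X_1,\dots,\X_m$ of positive measure such that $t(x,y)\le(1+\xi)t(x',y)$ whenever $x,x'$ share a cell. Let $t_a(y)=\inf_{x\in\X_a}t(x,y)$ and $J_a=\{u:x_u\in\X_a\}$.

Given the data, declare each $u\in J_a$ \emph{free}, independently, with probability $t_a(y_{\sigma(u)})/t(x_u,y_{\sigma(u)})\ge1-\xi$. Let $I_a$ be the free part of $J_a$, let $I=\bigcup I_a$, and let $B$ be the set of remaining, \emph{frozen}, indices. Given the lists, $(\sigma,B)$ has weight
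\[
\prod_a\ \prod_{u\in I_a}t_a(y_{\sigma(u)})\prod_{u\in J_a\cap B}\big(t(x_u,y_{\sigma(u)})-t_a(y_{\sigma(u)})\big).
\]
This is unchanged when $\sigma$ is replaced by $\sigma g$ with $g\in\Gamma$, which replaces $A$ by $AP_g$. So given the lists, $B$ and the coset $\sigma\Gamma$, the permutation is uniform on the coset under (I), and uniform on its $N$-cycles under (M).

\emph{Step 2: the frozen block.} By Lemma~\ref{lem:traces}(a), $\one_\Omega\sum_{\gamma\subset B}R^{|\gamma|}A_\gamma$ has mean at most $\sum_{\ell\ge1}(CR\xi)^\ell$. Hence, with probability at least $1-C\xi-o(1)$,
\begin{equation}\label{eq:frozen}
\sum_{\gamma\subset B}R^{|\gamma|}A_\gamma\le\tfrac14 .
\end{equation}
We work on this event. Expansion into disjoint cycles gives $|\det(\Id-zA_{B'B'})-1|\le e^{1/4}-1<\frac12$ for all $B'\subset B$ and $|z|\le R$.

Let $X=(\Id-zA_{BB})^{-1}$, extended by zeros to an $N\times N$ matrix. Cramer's rule writes $X_{uv}$ as a sum over self-avoiding paths from $u$ to $v$ in $B$. Each term is the weight of the path in $zA$ times a ratio of two such determinants. Thus $|X|\le3\sum_{\ell\ge0}R^\ell S_\ell$ entrywise, where $S_\ell\le A^\ell$ sums the weights of the self-avoiding paths in $B$ with $\ell$ edges.

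Let $Y_{\ell,b}$ be the sum of the entries of $S_\ell A$ in the columns $J_b$. Given the data, its mean is at most $\xi^{\ell+1}|J_b|$. Changing the status of one index changes it by at most $\ell+1$, since $A$ is doubly stochastic. By the Efron--Stein inequality its variance is at most $(\ell+1)^2N$. Using the variance for bounded $\ell$ and the mean for the tail, we get for $R\sqrt\xi\le\frac12$
\[
\sum_{\ell\ge0}R^\ell\sqrt{Y_{\ell,b}}\le2\sqrt{\xi|J_b|}+o_P(\sqrt N).
\]
The entries of $AS_\ell A$ and the row sums of $S_\ell$ lie in $[0,1]$, so they dominate their squares. Therefore, uniformly in $|z|\le R$,
\begin{equation}\label{eq:X}
\|(AXA)_{\cdot\,J_b}\|_F\le6\sqrt{\xi|J_b|}+o_P(\sqrt N),\qquad\|X\|_*\le(6m+o_P(1))\sqrt N .
\end{equation}

\emph{Step 3: the free block.} Put $W=(zA+z^2AXA)_{II}$. Taking a Schur complement,
\begin{equation}\label{eq:schurcomp}
\det(\Id-zAP_g)=\det(\Id-zA_{BB})\det(\Id-WP_g).
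\end{equation}
Columns of $H$ from the same cell agree up to a factor $1+\xi$, and so do the entries of $p$. Let $\bar p_a=\min_{J_a}p$. By \eqref{eq:lln},
\[
\sum_a\bar p_a\|A_{I_aI_b}\|_F^2\le\sum_{v\in J_b}\sum_up_uQ_{u\sigma(v)}^2=\sum_{v\in J_b}(p^\top H)_v+o_P(N)\le(1+\xi)\rho_N^2\,\bar p_b|J_b|+o_P(N).
\]
Also $n_b\ge(1-\xi)|J_b|-o_P(N)$ and $|J_b|/N\to\mu(\X_b)>0$. Together with \eqref{eq:X}, this shows that outside an event of vanishing probability \eqref{eq:hyp} holds for all $|z|\le R$, with a fixed $L$ and $\theta=(Rr_0+C\sqrt\xi)^2$. Here $C$ does not depend on $\xi$, so $\theta<1$ for small $\xi$. From now on constants may depend on $\xi$.

\emph{Step 4: trajectories.} Under (M), let $\varsigma$ be the first-return map of $\sigma$ to $I$. Then $\sigma g$ is an $N$-cycle exactly when $\varsigma g$ is a single cycle. Form a multigraph on $\{1,\dots,m\}$ with one edge from $a$ to $b$ for each $u\in I_a$ with $\varsigma(u)\in I_b$. As $g$ ranges over $\Gamma$, the map $g\varsigma$ ranges over all ways of matching incoming with outgoing edges at each vertex. The single cycles are the Eulerian circuits.

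By the BEST theorem \cite[Theorem~5.6.2]{Sta}, their number is $\prod_a(n_a-1)!$ times the number of spanning trees oriented towards vertex $1$. By the ergodic theorem and the independence in Step~1, with probability tending to one there are at least $cN$ edges from each $a$ to $1$. There are then at least $(cN)^{m-1}$ trees. So a fraction at least $c^{m-1}/N$ of the coset consists of $N$-cycles.

\emph{Step 5: conclusion.} Let $\mathcal E$ be the event that \eqref{eq:frozen} holds, that all $n_b\ge cN$, that \eqref{eq:hyp} and $\|X\|_*\le C\sqrt N$ hold for all $|z|\le R$, and, under (M), that the last bound of Step~4 holds. It is determined by the lists, $B$ and the coset. Condition on these. Then \eqref{eq:schurcomp} and Lemma~\ref{lem:schur} give $\E[\one_{\mathcal E}|f_N(z)|^2]\le C$ under both (I) and (M).

For the vector, block elimination gives
\[
P_g(\Id-zAP_g)^{-1}\phi=X\phi+MP_g(\Id-WP_g)^{-1}\psi,\qquad\psi=(\phi+zAX\phi)_I,\quad M=(\Id+zXA)_{\cdot\,I}.
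\]
On $\mathcal E$, the Euclidean norms of $X\phi$ and $\psi$ and the norm $\|M\|_*$ are at most $C\sqrt N$. For a non-zero row $\zeta^\top$ of $M$, put $W'=W+s\psi\zeta^\top/\|\zeta\|_1$. For a small fixed $s>0$, all these matrices satisfy \eqref{eq:hyp} with slightly larger $\theta<1$ and $L$. Moreover
\[
\det(\Id-WP_g)\,\zeta^\top P_g(\Id-WP_g)^{-1}\psi=\frac{\|\zeta\|_1}{s}\big(\det(\Id-WP_g)-\det(\Id-W'P_g)\big).
\]
So the left side has conditional second moment at most $C\|\zeta\|_1^2$. Summing over the rows gives $C\|M\|_*^2\le CN$, as required.
\end{proof}

\subsection{True and spurious eigenvalues}

Let $\Lambda_N$ be the multiset containing, for every cycle $\gamma$ with $|\gamma|\le\log N$, all $|\gamma|$-th roots of $A_\gamma$.

\begin{theorem}\label{thm:outliers}
Suppose that $\PP(\rho_N\le r_0)\to1$ and $0<r_0<r$. For every continuous $\chi$ that vanishes on $\{|\lambda|\le r\}$,
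\[
\sum_{\lambda\in\spec A}\chi(\lambda)=\sum_{\lambda\in\spec T}\chi(\lambda)+\sum_{\lambda\in\Lambda_N}\chi(\lambda)+o_P(1).
\]
The number of points of $\Lambda_N$ with $|\lambda|>r$ is $O_P(1)$. It is zero with probability at least $1-Cr_0^2/(r^2-r_0^2)-o(1)$, where $C$ depends only on $t$.
\end{theorem}

\begin{proof}
Cycles of length $\ell$ give at most $r^{-2\ell}Z_{\ell,2}$ points with $|\lambda|>r$. So Lemma~\ref{lem:traces}(a) proves the last two claims. It also shows that the probability that a cycle longer than $L$ gives such a point tends to zero as first $N\to\infty$ and then $L\to\infty$.

For fixed $L$ define
\[
\hat f_{N,L}(z)=f(z)\exp\Big(\sum_{\ell\le L}\frac{\tau_\ell z^\ell}{\ell}\Big)\prod_{|\gamma|\le L}\big(1-A_\gamma z^{|\gamma|}\big).
\]
For $\ell\le L$, the coefficient of $z^\ell$ in $\log\hat f_{N,L}$ is $-\frac1\ell\sum_{k\mid\ell}Z_{k,\ell/k}$. In $\log f_N$ it is $-\frac1\ell\tr A^\ell$. By Lemma~\ref{lem:traces}, the Taylor coefficients of $f_N$ and $\hat f_{N,L}$ up to order $L$ differ by $o_P(1)$.

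Fix $R\in(1/r,1/r_0)$. The inequality $|1-s|\le\exp(-\operatorname{Re}s+|s|^2/2)$ gives
\[
\sup_{|z|\le R}|\hat f_{N,L}(z)|\le C\exp\sum_{\ell\le L}\big(R^\ell|Z_{\ell,1}-\tau_\ell|+R^{2\ell}Z_{\ell,2}\big).
\]
Let $\mathcal K_M$ be the set of holomorphic functions on $\{|z|<R\}$ that are bounded by $M$ and equal to $1$ at $0$. By Lemma~\ref{lem:traces} and Proposition~\ref{prop:tight}, the lower limit in $N$ of $\PP(f_N,\hat f_{N,L}\in\mathcal K_M)$ tends to one as $M\to\infty$, uniformly in $L$.

The set $\mathcal K_M$ is compact for locally uniform convergence, which on $\mathcal K_M$ is convergence of Taylor coefficients. By Hurwitz's theorem the sum of $\chi(1/z)$ over the zeros $z$ of a function is continuous on $\mathcal K_M$, hence uniformly continuous. Its values at $f_N$ and $\hat f_{N,L}$ therefore differ by an amount that tends to zero in probability as $N\to\infty$ and then $L\to\infty$. This is the first claim.
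\end{proof}

\subsection{The criterion for spectral convergence}

Under (M), the entries $A_{i,i-1}$ in the original time order only retrace the trajectory. Let $h_N^\circ$ be $h_N$ with these entries omitted, indices taken modulo $N$.

\begin{theorem}\label{thm:iff}
Let $A$ be a local estimator. All limits are in probability.
\begin{itemize}
\item[(a)] Under (I) or (M), if $h_N\to0$, then $A$ is spectrally consistent and $f_N\to f$ locally uniformly on $\CC$.
\item[(b)] If $A$ is spectrally consistent, then $h_N\to0$ under (I), and $h_N^\circ\to0$ under (M).
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\rho_N\to0$, Theorem~\ref{thm:outliers} applies with arbitrarily small $r_0$, which gives consistency. Lemma~\ref{lem:traces} gives $\tr A^\ell\to\tau_\ell$, and Proposition~\ref{prop:tight} holds on every disc. Hence $f_N\to f$.

(b) Under (M) we have $h_N^\circ=\frac1N\sum_{u\ne w}Q_{uw}^2$. Under (I) this sum is $h_N-o_P(1)$, because the independent orders give $\E\tr Q=1$. Suppose that along a subsequence the sum is at least $2c$ with probability bounded below. We work on this event, which is determined by the lists. Entries below $c$ contribute at most $c$ to the sum. So $\mathcal H=\{(u,w):u\ne w,\ Q_{uw}\ge c\}$ has at least $cN$ elements.

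\emph{Step 1: planting a loop.} Choose $(u,w)$ uniformly in $\mathcal H$, independently of $\sigma$. Put $a=Q_{uw}$, $v=\sigma^{-1}(w)$, $s=\sigma(w)$ and $s'=\sigma(u)$. By Lemma~\ref{lem:pattern}, $u,v,w$ are distinct with probability tending to one, and we discard the other outcomes. Define $\tilde\sigma$ by replacing the links
\[
F=\{(v,w),(w,s),(u,s')\}\qquad\text{by}\qquad\tilde F=\{(u,w),(v,s),(w,s')\}.
\]
This moves $w$ to the place after $u$, so it preserves $N$-cycles. Denote the corresponding objects by $\tilde A$ and $\tilde f_N$. Then $\tilde A_{uu}=a\ge c$.

We have $\PP_N(\sigma)\le\kappa^3\PP_N(\tilde\sigma)$, and $(\tilde\sigma,u,v)$ determines $(\sigma,u,w)$. Given $\tilde\sigma$, there are at most $N\tr\tilde A/c$ choices of $(u,v)$. So the law of $\tilde\sigma$ has density at most $C\tr\tilde A$ relative to $\PP_N$. Lemma~\ref{lem:pattern} gives $\E_N[\one_\Omega(\tr A)^2]\le C$, and $\sigma\in\Omega^-$ implies $\tilde\sigma\in\Omega$. By Cauchy--Schwarz, events of vanishing probability for $\sigma$ have vanishing probability for $\tilde\sigma$. Thus $\tilde A$ is spectrally consistent as well.

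\emph{Step 2: the effect near $z=0$.} The matrices $A$ and $\tilde A$ differ only in the columns $U=\{u,v,w\}$. For small $|z|$,
\[
\frac{\tilde f_N(z)}{f_N(z)}=\frac{\det(\Id-z\tilde A_{UU}-\tilde E(z))}{\det(\Id-zA_{UU}-E(z))},
\]
where $E$ and $\tilde E$ sum the weights in $zA$ and $z\tilde A$ of walks that leave $U$ and stop at their first return.

We estimate means on $\Omega$ by summing over the at most $N^3$ values of $(v,s,s')$ and counting the links of $F$, or $\tilde F$, first. They contribute $CN^{-3}$. Each of these walks starts with a new step and ends with an old one. By Remark~\ref{rem:walks}, the walks of length $\ell$ have mean total weight at most $C^\ell/N$ in $A$ and in $\tilde A$. This bound is trivial when $\ell+3>\sqrt N$. Hence $E$ and $\tilde E$ are $O_P(1/N)$ on a small fixed disc.

The entries $Q_{vw}$, $Q_{bs}$ and $Q_{bs'}$ with $b\in U$ are also $O_P(1/N)$, since for each of them one of the three summations gives $1$ in place of $N$. Up to this error, $A_{UU}$ has only column $v$, with zero diagonal entry. Likewise $\tilde A_{UU}$ has only column $u$, with diagonal entry $a$. So on a small fixed disc
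\begin{equation}\label{eq:ratio}
\tilde f_N(z)/f_N(z)=1-az+O_P(1/N).
\end{equation}

\emph{Step 3: continuation.} Let $\Sigma$ be the counting measure of $\spec\tilde A$, minus that of $\spec A$, minus a unit mass at $a$. Put
\[
\Phi(z)=\int\frac{\lambda}{1-z\lambda}\dd\Sigma(\lambda).
\]
The logarithmic derivative of \eqref{eq:ratio} shows that $\Phi=O_P(1/N)$ on a fixed circle $|z|=r_1<1$. Choose $R>2/c$ such that $T$ has no eigenvalue of modulus $1/R$. Then choose $r>0$ with $R^2<r_1/(2r)$.

Let $\Psi(z)=\prod(1-z\lambda)$, over the atoms of $\Sigma$ with $|\lambda|>r$. By consistency of $A$ and $\tilde A$, the following hold with probability tending to one: the degree of $\Psi$ is bounded, $|\Psi|$ is bounded below on $|z|=R$, and $\Sigma(\{|\lambda|>1/R\})=-1$.

The function $\Psi\Phi$ is holomorphic for $|z|<1/r$. It is $O_P(1/N)$ on $|z|=r_1$ and $O_P(N)$ on $|z|=1/(2r)$. Since $R$ is below the geometric mean of these radii, Hadamard's three circles theorem gives $\Phi=o_P(1)$ on $|z|=R$. But the residue theorem gives $\frac1{2\pi i}\oint_{|z|=R}\Phi\dd z=1$, a contradiction.
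\end{proof}

Combining part (a) with Lemma~\ref{lem:eot} gives the following.

\begin{corollary}\label{cor:cover}
Under (I) or (M), the entropic transfer operator $T_N^{\eps_N}$ is spectrally consistent whenever $\eps_N\to0$ and $\cN(\sqrt{\eps_N})=o(N)$.
\end{corollary}

\subsection{Eigenfunctions and convergence rates}

Let $\lambda\ne0$ be an eigenvalue of $T$. Fix a closed disc centred at $\lambda$ that contains neither $0$ nor any other eigenvalue of $T$. Let $\Pi$ and $\Pi_N$ be the spectral projections of $T$ and $A$ for this disc.

\begin{theorem}\label{thm:vectors}
Suppose that $h_N\to0$ in probability. Then $\Pi_N$ and $\Pi$ have the same rank with probability tending to one, and $\|\Pi_N\phi-\Pi\phi\|_N\to0$ in probability for every $\phi\in C(\X)$.
\end{theorem}

\begin{proof}
The ranks agree by Theorem~\ref{thm:iff}. Put $b_w=\phi(x_{\sigma^{-1}(w)})-T\phi(y_w)$. Then
\[
(A\phi)_u-T\phi(x_u)=(Qb)_u+\sum_wQ_{uw}\big(T\phi(y_w)-T\phi(x_u)\big).
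\]
The last term tends to zero in $\|\cdot\|_N$, because $\delta(A)\to0$. The average $\frac1N\sum_ut(x_u,y)(\phi(x_u)-T\phi(y))$ tends to zero uniformly in $y$. So Lemma~\ref{lem:pattern} gives $\E_N[\one_\Omega b_w\overline{b_{w'}}]=o_P(1)$ uniformly in $w\ne w'$, and $\E_N[\one_\Omega\|Qb\|_N^2]\le Ch_N+o_P(1)$. By induction, $\|A^\ell\phi-T^\ell\phi\|_N\to0$ for every $\ell$.

It follows that the entire vector-valued function
\[
f_N(z)f(z)\big((\Id-zA)^{-1}\phi-(\Id-zT)^{-1}\phi\big)
\]
tends to zero on $|z|\le\frac12$. It is $O_P(1)$ on every disc by Proposition~\ref{prop:tight}. By the three circles theorem it tends to zero on every disc. Since $f_N\to f$, integrating the resolvents around $\lambda$ gives the claim.
\end{proof}

The same continuation argument transfers rates from low powers of $A$ to its eigenvalues.

\begin{theorem}\label{thm:rate}
Let $t$ be Lipschitz, and let $\cN(s)\le Cs^{-\cD}$ for $s\le1$ and some $\cD>0$. Assume (M), or assume (I) and that $t$ is symmetric. Let $\eps_N\to0$ be deterministic with $N\eps_N^{\cD/2}\to\infty$. If $\lambda\ne0$ is an algebraically simple eigenvalue of $T$, then the closest eigenvalue $\lambda_N$ of $T_N^{\eps_N}$ satisfies, for every $\vartheta>0$,
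\[
|\lambda_N-\lambda|=O_P\big(N^\vartheta(N^{-1/2}+\eps_N)\big).
\]
\end{theorem}

\begin{proof}
We use two known bounds. First, under (I) or (M), an empirical mean of a bounded function of the pairs deviates from its expectation by more than $s$ with probability at most $Ce^{-cNs^2}$ \cite{GO}. A union bound over a net shows that we may take $\eta_N=N^{-1/2}\log N$. It also shows that the empirical integrals below have error $O_P(\eta_N)$, uniformly in their parameter. Second, under (I), $\E W_2(\mu_N,\mu)\le CN^{-1/s}$ for every $s>\max(\cD,4)$ \cite[Theorem~1]{WB}, and likewise for $\nu_N$. Under (M) we simply have $W_2^2(\mu_N,\nu_N)\le C/N$.

Put $\Delta=N^\vartheta(N^{-1/2}+\eps_N)$, with $\vartheta<1$. Lemma~\ref{lem:eot} with $s=1/N$ gives $\delta(G)^2+\delta(G')^2=O_P(\Delta)$.

Choose $\phi,\psi$ with $T\phi=\lambda\phi$, $\int t(\cdot,y)\psi(y)\dd\mu(y)=\lambda\psi$ and $\int\psi\phi\dd\mu=1$. Both are Lipschitz. If $t$ is symmetric we take $\psi=\phi$. With the bilinear pairing $\langle b,b'\rangle=\frac1N\sum b_ub'_u$, let $m_\ell=\langle\psi,A^\ell\phi\rangle$ and $\bar m_\ell=\langle\psi,\bar A^\ell\phi\rangle$. We claim that for a suitable $C$
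\begin{equation}\label{eq:moments}
\sup_{\ell\ge0}C^{-\ell}\big(|m_\ell-\bar m_\ell|+|\bar m_\ell-\lambda^\ell|\big)=O_P(\Delta).
\end{equation}

\emph{Step 1: fluctuations.} For the first term we may replace $\phi,\psi$ by functions with values in $[0,1]$, by linearity. We may also assume $\ell\le\log N$, since otherwise the bound is trivial for large $C$. Let $j=\lfloor\sqrt N/\log N\rfloor$ and expand $m_\ell^j$ into $j$ successive walks. Each walk either has only new steps, or has a first old step that follows its start or a new step. Remark~\ref{rem:walks} with $K=j\ell$ gives
\[
\E_N[\one_\Omega m_\ell^j]\le\big(e^{C\ell\eta_N}\bar m_\ell+C^\ell j/N\big)^j .
\]
By Markov's inequality, the probability that $\Omega$ holds and $m_\ell$ exceeds the bracket by a factor $1+(\log N)/j$ is at most $N^{-1/2}$. So with probability tending to one, $m_\ell\le\bar m_\ell+C^\ell N^{-1/2}\log^2N$ for all these $\ell$. For the lower bound apply this to $1-\phi$, and use $A\one=\one$ and $\bar A\one=\one+O_P(\eta_N)$.

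\emph{Step 2: bias.} Let $b=\bar A\phi-\lambda\phi$ and $b'=\bar A^\top\psi-\lambda\psi$. The eigenvalue equations give
\[
b_u=\lambda\sum_wQ_{uw}\big(\phi(y_w)-\phi(x_u)\big)+O_P(\eta_N),\qquad\|b\|_N+\|b'\|_N\le C\delta(A)+O_P(\eta_N).
\]
We have $\bar m_0=1+O_P(\eta_N)$ and
\[
\bar m_{\ell+1}-\lambda\bar m_\ell=\langle(\bar A^\top)^\ell\psi,b\rangle=\lambda^\ell\langle\psi,b\rangle+O(C^\ell\|b\|_N\|b'\|_N).
\]
It remains to show that $\langle\psi,b\rangle=O_P(\Delta)$. With $\omega(x,y)=\psi(x)\phi(y)-\psi(y)\phi(x)$,
\[
2\psi(x)(\phi(y)-\phi(x))=\omega(x,y)+(\psi\phi)(y)-(\psi\phi)(x)-(\psi(y)-\psi(x))(\phi(y)-\phi(x)).
\]
Averaged over $Q/N$, the terms after $\omega$ give $O_P(\eta_N+\delta(A)^2)$. If $t$ is symmetric, then $\omega=0$ and we are done.

Under (M), note that $|\omega(x,y)-\omega(x,x')-\omega(x',y)|\le C\dist(x,x')\dist(x',y)$. So the average of $\omega$ over $Q/N=GG'/N$ is the sum of its averages over $G/N$ and $G'/N$, up to $O_P(\Delta)$. The first average vanishes because $G$ is symmetric.

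For $u,w<N$, \eqref{eq:G} gives $\log(G'_{uw}/G'_{wu})=(c_u-c_w)/\eps_N$, where $c_u$ is $(\alpha-\beta)(x_u)$ up to an additive constant and can be taken bounded. Row and column $N$ have mass one each, so $\sum_{u,w<N}G'_{uw}(c_u-c_w)=O(1)$. Hence
\[
\sum_{u,w<N}\frac{(G'_{uw}-G'_{wu})^2}{G'_{uw}+G'_{wu}}\le\sum_{u,w<N}(G'_{uw}-G'_{wu})\log\frac{G'_{uw}}{G'_{wu}}\le\frac C{\eps_N}.
\]
The left side is also at most $2N$. Now $\omega$ is antisymmetric and $|\omega|\le C\dist$. By Cauchy--Schwarz its average over $G'/N$ has modulus at most
\[
C/N+C\,\delta(G')\min\{1,(N\eps_N)^{-1/2}\}\le C\sqrt{(\log N)/N},
\]
because $\delta(G')^2\le C(1/N+\eps_N\log N)$. This proves \eqref{eq:moments}.

\emph{Step 3: continuation.} By \eqref{eq:moments}, the polynomial
\[
f_N(z)\big((1-z\lambda)\langle\psi,(\Id-zA)^{-1}\phi\rangle-1\big)
\]
is $O_P(\Delta)$ on a small fixed disc. By Lemma~\ref{lem:eot} and Proposition~\ref{prop:tight} it is $O_P(1)$ on arbitrarily large discs. The three circles theorem shows that it is $O_P(\Delta^{1-\vartheta})$ on every disc. On the fixed circle around $\lambda$ we therefore have
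\[
\langle\psi,(\zeta-A)^{-1}\phi\rangle=(\zeta-\lambda)^{-1}+O_P(\Delta^{1-\vartheta}).
\]
Integrating against $1$ and against $\zeta-\lambda$ gives
\[
\langle\psi,\Pi_N\phi\rangle=1+O_P(\Delta^{1-\vartheta}),\qquad(\lambda_N-\lambda)\langle\psi,\Pi_N\phi\rangle=O_P(\Delta^{1-\vartheta}).
\]
Since $|\lambda_N-\lambda|\le2$, it follows that $\lambda_N-\lambda=O_P(\Delta^{1-\vartheta})$. Finally $\Delta^{1-\vartheta}\le N^{\vartheta/2}\Delta$, and $\vartheta$ was arbitrary.
\end{proof}

\section{Examples and choice of the regularization}

\subsection{The threshold in Euclidean space}

\begin{theorem}\label{thm:euclid}
Let $\X\subset\R^d$, let $\mu$ have a bounded Lebesgue density, and let $\eps_N\to0$ be deterministic.
\begin{itemize}
\item[(a)] Under (I), $T_N^{\eps_N}$ is spectrally consistent if and only if $N\eps_N^{d/2}\to\infty$.
\item[(b)] Under (M), it is spectrally consistent if $N\eps_N^{d/2}\to\infty$. It is not if $N\eps_N^{d/2}$ has a limit point in $(0,\infty)$.
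\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{cor:cover}. For the converse put $s=N^{-1/d}$ and pass to a subsequence with $\eps=\eps_N\le Ks^2$. Call $x_u$ \emph{sparse} if $\sum_ve^{-|x_u-x_v|^2/(2Ks^2)}\le M$, and define sparse $y_w$ in the same way within their list. These sums have bounded mean. So for large $M$, with probability at least $\frac12$, at most $N/4$ points of each list are not sparse. Then $G'$ has mass at least $N/2$ on pairs $(u,w)$ with both points sparse. We consider only such pairs.

We use Minty's coordinate $x+y$, which was applied to entropic transport in \cite{CPT}. Cover $\X+\X$ by at most $CN$ disjoint cubes of diameter $s$. Write $(u,w)\sim(u',w')$ if $x_u+y_w$ and $x_{u'}+y_{w'}$ lie in the same cube. Cauchy--Schwarz gives
\begin{equation}\label{eq:minty}
\sum_{(u,w)\sim(u',w')}G'_{uw}G'_{u'w'}\ge cN.
\end{equation}
Let $L\ge2$. For terms with $|x_u-x_{u'}|>Ls$ we have $(x_u-x_{u'})\cdot(y_w-y_{w'})\le-\frac12|x_u-x_{u'}|^2$. So \eqref{eq:G} gives
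\[
G'_{uw}G'_{u'w'}\le e^{-|x_u-x_{u'}|^2/\eps}\,G'_{uw'}G'_{u'w}.
\]
Summing over $w,w'$ and then $u'$ shows that these terms contribute at most $NMe^{-L^2/(2K)}$. For large $L$ this is less than half of the right side of \eqref{eq:minty}.

In the remaining terms, $|x_u-x_{u'}|\le Ls$ and $|y_w-y_{w'}|\le(L+1)s$. By sparsity each pair has a bounded number of such partners. Using $2bb'\le b^2+b'^2$ we obtain
\begin{equation}\label{eq:lower}
\sum_{x_u\text{ sparse}}\ \sum_w(G'_{uw})^2\ge cN.
\end{equation}
For sparse $x_u$ we have $1=\sum_vG_{uv}\le a_uM$, so $G_{uu}\ge M^{-2}$. Since $Q_{uw}\ge G_{uu}G'_{uw}$, it follows that $h_N\ge c$. Theorem~\ref{thm:iff}(b) proves (a).

For (b) we may also assume $\eps\ge s^2/K$. For fixed $L'$ and large $N$, at most $CN/L'^d$ points $x_u$ have no other point $x_v$ within distance $L's$. If $L'$ is large, removing them preserves \eqref{eq:lower} with a smaller constant. For a remaining sparse $x_u$ and such a neighbour $x_v$,
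\[
1/a_v\le\sum_ke^{-|x_v-x_k|^2/\eps}\le e^{L'^2/K}M .
\]
So both $G_{uu}$ and $G_{vu}$ are bounded below, and $\sum_{k\ne w}G_{ku}^2\ge c$ for every $w$. Therefore
\[
Nh_N^\circ=\sum_{k\ne w}Q_{kw}^2\ge\sum_{u,w}(G'_{uw})^2\sum_{k\ne w}G_{ku}^2\ge cN,
\]
and Theorem~\ref{thm:iff}(b) applies again.
\end{proof}

\subsection{Choosing the regularization from the data}\label{sec:rule}

The number $h_N$ can be computed during a sweep over $\eps$, without any eigenvalue computation. Let $\eps_N$ be the smallest value in $\{1,2^{-1},\dots,2^{-N}\}$ for which $h_N\le1/\log N$, and let $\eps_N=1$ if there is none. This choice depends only on $(\mu_N,\nu_N)$. By Lemma~\ref{lem:eot}, every fixed value $2^{-j}$ qualifies for large $N$. Hence $\eps_N\to0$ and $h_N\to0$.

By Theorems~\ref{thm:iff} and~\ref{thm:vectors}, this rule recovers all non-zero eigenvalues of $T$ and their spectral projections, with no spurious limit points. It works on every compact metric space, from independent transitions or from one trajectory, and needs no knowledge of the dimension.

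\subsection{A fixed number of neighbours}

Let $A$ be a local estimator whose entries are at most $1/k$, for a fixed $k\ge2$. The column sums of $H$ give $\rho_N^2\le1/k+o_P(1)$, and all points of $\Lambda_N$ have modulus at most $1/k$. By Theorem~\ref{thm:outliers}, the spectrum of $A$ converges to that of $T$ in the region $|\lambda|>k^{-1/2}$.

For example, let $\X=[0,1]$, let $\mu$ have no atoms, and let $k$ divide $N$. Sort both lists and cut them into consecutive groups of $k$ points. Put $q_N=1/k$ between groups of equal rank and $q_N=0$ otherwise. Then $\delta(A)\le W_2(\mu_N,\nu_N)+\sqrt{k/N}$, so this is a local estimator. It is a form of Ulam's method with $k$ samples per cell. Although each cell sees only $k$ transitions, every eigenvalue of modulus greater than $k^{-1/2}$ is recovered. Two samples per cell suffice for all modes with $|\lambda|>1/\sqrt2$.

\end{document}
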